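# A short proof of whole robustness to outliers in the location–scale model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desgagné (2015) proved that, in a location–scale model with log-regularly varying errors, the posterior asymptotically ignores the outliers when the non-outliers outnumber the outliers on each side. We give a short, self-contained proof for his full class of densities and priors, including the improper prior $1/\sigma$. One non-outlier is used to confine the parameter, and the other observations are integrated out by an inequality involving only their pairwise distances. The same argument gives necessary and sufficient conditions for the conclusion.

## 1. The theorem

**The model.** Let $f$ be a continuous, strictly positive, symmetric probability density on $\mathbb R$ such that $g(z)=|z|f(z)$ is monotone for large $z$. Since $f$ is integrable, $g$ must be nonincreasing on some interval $[M,\infty)$ with $M>0$. Hence
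$$B=\sup_z\,(1+|z|)f(z)<\infty .$$

The prior is a measurable function $\pi(\mu,\sigma)\ge0$ on $\Theta=\mathbb R\times(0,\infty)$, not almost everywhere zero, with $\sigma\pi$ bounded. It may be improper. Constant factors in $\pi$ play no role, so we take $\pi\le1/\sigma$.

**The data.** The observations are $x_i=a_i+b_i\omega$ for $1\le i\le n$, and $\omega\to\infty$. The first $k\ge2$ are the *non-outliers* and have slope $b_i=0$. The other $q=n-k$ are the *outliers*. Of these, $l$ have negative slope and $r$ have positive slope, with $l+r=q$.

As in the proofs in [1, §7], the observations are taken to be distinct for large $\omega$. Section 4 shows that some such convention is necessary, and also covers tied non-outliers.

Put
$$p_i(\mu,\sigma)=\frac1\sigma f\Big(\frac{x_i-\mu}{\sigma}\Big),\qquad F=\prod_{i>k}f(x_i).$$
For $j\in\{k,n\}$, the likelihood, marginal and posterior of the first $j$ observations are
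$$L_j=p_1\cdots p_j,\qquad m_j=\int_\Theta\pi L_j\,d\mu\,d\sigma,\qquad \pi_j=\frac{\pi L_j}{m_j}.$$
For $j=k$ they do not depend on $\omega$.

**Theorem 1** (Desgagné [1, Theorem 1]). *Suppose that $k>\max(l,r)$ and that, for some $\rho\ge1$,*
$$\frac{g(z^\nu)}{g(z)}\to\nu^{-\rho}\quad(z\to\infty),\quad\text{uniformly for $\nu$ in compact subsets of }(0,\infty).\tag{LRV}$$
*Then, as $\omega\to\infty$:*

- **(a)** $m_n/F\to m_k$.
- **(b)** $\pi_n\to\pi_k$ *uniformly on compact subsets of $\Theta$.*
- **(c)** $\int_\Theta|\pi_n-\pi_k|\to0$.
- **(d)** *The posterior laws of $(\mu,\sigma)$, of $\mu$ and of $\sigma$ converge weakly to their laws under $\pi_k$.*
- **(e)** $L_n/m_n\to L_k/m_k$ *uniformly on compact subsets of $\Theta$.*

For $\pi=1/\sigma$ we have $L_j/m_j=\sigma\pi_j$, which is how the likelihood is expressed in [1].

## 2. Previous proofs and what is new

The difficulty is in (a). The proof in [1] divides $\Theta$ into four quadrants, two of which follow by symmetry. One remaining quadrant is cut into three ranges of $\sigma$. The other is cut into two ranges of $\mu$, one of which is subdivided again. The proof also needs a convolution-type inequality for $f$ and a separate two-region argument that the posteriors are proper.

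Desgagné and Gagnon [2] generalized Theorem 1 to regression through the origin. Gagnon, Desgagné and Bédard [3] treated regression with $p$ coefficients when $k\ge q+2p-1$. Two later papers set out to simplify such proofs. Both treat regression, and both restrict the density and the prior.

- **Hamura [4]** takes one explicit family of densities and a proper prior satisfying a moment condition and a tail condition. He assumes $k\ge q+p$.
- **Gagnon [5]** takes $f(z)\sim C|z|^{-1}(\log|z|)^{-1-\alpha}$ in the log-regularly varying case, and assumes $k\ge q$. His priors are proper, with normal or sub-exponential coefficients and finite inverse moments for the scale. He attributes the complexity of the earlier proofs to the generality of their priors.

Neither simplification proves Theorem 1. Both exclude the prior $1/\sigma$, and both exclude the case $l=r=k-1$ with $k\ge3$. I know of no earlier simplified proof of the full statement.

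**What is new.** The proof in Section 3 keeps the full generality of [1] and splits $\Theta$ only once. On the set where $\sigma+|\mu-x_1|\le\sqrt\omega$, dominated convergence applies. Off that set, the single factor $p_1$ is $O(\omega^{-1/2})$, and Lemma 2 integrates the other $n-1$ factors in one step. The same lemma gives propriety. There are no cases according to the sign of $\mu$, the side of an outlier, or whether $\sigma$ is small. No tail estimate for the prior is needed.

As a by-product, Section 5 replaces both hypotheses of Theorem 1 by sharp ones.

**What is borrowed.** Splitting the integral into a dominated part and a vanishing remainder is standard [1, 4]. Partitioning by the observation nearest to $\mu$ occurs in [1], with the smallest gap in place of the individual distances used here. Identity (2) is known; see Berger, Pericchi and Varshavsky [6]. Lemma 3 collects routine tail facts, versions of which are in [1]. All of these are proved below.

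## 3. Proof of Theorem 1

Throughout, $\omega$ is large, and $c,C$ denote positive constants independent of $\omega,\mu,\sigma$. The definition of $B$ gives
$$p_i\le\frac{B}{\sigma+|x_i-\mu|}.\tag{1}$$

**Lemma 2.** *For every set $S$ of at least two indices,*
$$\int_\Theta\prod_{i\in S}p_i\,\frac{d\mu\,d\sigma}{\sigma}\le(2B)^{|S|-2}\sum_{j\in S}\ \prod_{i\in S\setminus\{j\}}\frac1{|x_i-x_j|}.$$

*Proof.* For $h\ne j$, the substitution $u=(x_j-\mu)/\sigma$, $v=(x_h-\mu)/\sigma$ maps $\Theta$ bijectively onto $\{u>v\}$ or $\{u<v\}$, with $du\,dv=|x_h-x_j|\,\sigma^{-3}d\mu\,d\sigma$. Hence
$$\int_\Theta p_jp_h\,\frac{d\mu\,d\sigma}{\sigma}=\frac1{|x_h-x_j|}\iint_{u>v}f(u)f(v)\,du\,dv=\frac1{2|x_h-x_j|}.\tag{2}$$

Fix $j\in S$ and any $h\in S\setminus\{j\}$. Consider the part of $\Theta$ where $x_j$ is nearest to $\mu$ among the $x_i$, $i\in S$. There $|x_i-x_j|\le2|x_i-\mu|$, so (1) gives $p_i\le2B/|x_i-x_j|$ for $i\neq j$. Apply this bound for every $i\ne j,h$, and integrate the remaining product $p_jp_h$ by (2). Then sum over $j$. ∎

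Since $\pi\le1/\sigma$, the lemma shows that $m_k$ and $m_n$ are finite. They are positive, so both posteriors are proper.

Now let
$$D_\omega=\{(\mu,\sigma)\in\Theta:\ \sigma+|\mu-x_1|\le\sqrt\omega\,\}.$$

**Lemma 3.** *Assume* (LRV), *and let $i>k$.*

- (i) $p_i/f(x_i)\to1$ *uniformly on compact subsets of $\Theta$.*
- (ii) $p_i/f(x_i)\le C$ *on $D_\omega$.*
- (iii) *For each $\varepsilon>0$ there is $c>0$ with $f(t)\ge c(1+|t|)^{-1-\varepsilon}$ for all real $t$.*

*Proof.* Put $z=|x_i|\sim|b_i|\omega$. For $\mu\ne x_i$,
$$\frac{p_i}{f(x_i)}=\frac{z}{|x_i-\mu|}\cdot\frac{g(|x_i-\mu|/\sigma)}{g(z)}.\tag{3}$$

(i) Uniformly on a compact set, the first factor tends to $1$, and $|x_i-\mu|/\sigma=z^\nu$ with $\nu\to1$. Apply (LRV).

(ii) On $D_\omega$ we have $|x_i-\mu|\ge z/2$ and $|x_i-\mu|/\sigma\ge z/(2\sqrt\omega)\ge z^{1/3}\ge M$. So (3) is at most $2g(z^{1/3})/g(z)$, which tends to $2\cdot3^\rho$.

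(iii) Let $G(t)=t^\varepsilon g(t)$. By (LRV), $G(t^2)/G(t)\to\infty$, so there is $A>1$ with $G(t^2)\ge G(t)$ for $t\ge A$. Taking repeated square roots gives $G\ge\min_{[A,A^2]}G>0$ on $[A,\infty)$. Symmetry, continuity and positivity of $f$ cover the remaining $t$. ∎

**Proof of (a).** The case $q=0$ is trivial, so let $q\ge1$. Write
$$\frac{m_n}{F}=\int_{D_\omega}\pi L_k\prod_{i>k}\frac{p_i}{f(x_i)}\ +\ \frac1F\int_{\Theta\setminus D_\omega}\pi L_n.\tag{4}$$
The sets $D_\omega$ increase to $\Theta$. By Lemma 3(i), (ii) and dominated convergence, with dominating function $C\pi L_k$, the first term tends to $m_k$.

Off $D_\omega$, (1) gives $p_1\le B\omega^{-1/2}$. Lemma 2 with $S=\{2,\dots,n\}$ therefore gives
$$\int_{\Theta\setminus D_\omega}\pi L_n\le C\omega^{-1/2}\sum_{j\in S}\ \prod_{i\in S\setminus\{j\}}\frac1{|x_i-x_j|}.\tag{5}$$

No slope occurs more than $k-1$ times in $S$, because one non-outlier has been removed and $l,r\le k-1$. So for each $j\in S$, at least $(n-1)-(k-1)=q$ indices $i\in S$ have $b_i\ne b_j$. For these, $|x_i-x_j|\ge c\omega$. The other distances in the product are positive constants. Thus (5) is $O(\omega^{-q-1/2})$.

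Lemma 3(iii) with $\varepsilon=1/(4q)$ gives $F\ge c\,\omega^{-q-1/4}$. The second term of (4) is therefore $O(\omega^{-1/4})$. ∎

**Proof of (b)–(e).** By (a) and Lemma 3(i),
$$\frac{L_n/m_n}{L_k/m_k}=\frac{Fm_k}{m_n}\prod_{i>k}\frac{p_i}{f(x_i)}\to1$$
uniformly on compact sets. Since $L_k$ and $\pi$ are bounded on compact sets, this gives (e) and (b). Next, as in Scheffé's lemma,
$$\int_\Theta|\pi_n-\pi_k|=2\int_\Theta(\pi_k-\pi_n)^+\to0$$
by dominated convergence. This is (c), and (c) implies (d). ∎

The proof of Theorem 1 is complete. The remaining sections are complements.

## 4. Tied observations

In [1], distinctness is assumed "without loss of generality". In fact ties matter, as is known for other heavy-tailed models [7]. Assume (LRV) in this section.

**For $\pi=1/\sigma$, any tie makes the posterior improper.** Fix $\omega$, and suppose $x_i=x_j$ with $i\ne j$. Lemma 3(iii) gives, for every index $h$,
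$$p_h\ge c\,\sigma^\varepsilon(\sigma+|x_h-\mu|)^{-1-\varepsilon}.\tag{6}$$
On the set $|\mu-x_j|\le\sigma\le1$ we have $p_i=p_j\ge c/\sigma$. By (6), each other factor is at least a constant multiple of $\sigma^{1/n}$ there. So $m_n$ is at least a positive multiple of $\int_0^1\sigma^{-2+(n-2)/n}\,d\sigma=\infty$.

**Tied outliers can make (a) false even when the posteriors are proper.** Take three distinct non-outliers, $x_4=x_5=\omega$, and $\pi=\sigma^{-1}\mathbf 1\{\sigma\ge e^{-|\mu|}\}$. For fixed $\omega$, (1) shows that $p_4p_5$ is bounded where $\pi>0$. Since $m_k<\infty$, this gives $m_n<\infty$.

Put $s=e^{1-\omega}$. The set where $s\le\sigma\le2s$ and $|\mu-\omega|\le s$ has area $2s^2$, and $\pi p_4p_5\ge cs^{-3}$ on it. Using (6) with $\varepsilon=1/6$ for the non-outliers gives $m_n\ge c\,s^{-1/2}\omega^{-7/2}\to\infty$. Since $F\to0$, (a) fails.

**Tied non-outliers are harmless whenever $m_k<\infty$.** Apart from propriety, distinctness was used only to bound the second term of (4). To recover that bound, note that
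$$f(u)\le Cf(v)\quad\text{whenever }|u-v|\le(1+|v|)/2.\tag{7}$$
For bounded $v$ this is clear. For large $|v|$ we have $|u|\ge|v|/4$, so $f(u)\le f(v/4)$, and $f(v/4)/f(v)\to4$ by (LRV).

Choose any fixed distinct numbers $x_1',\dots,x_k'$ with $x_1'=x_1$, and let $p_i'$ be the corresponding densities. Off $D_\omega$ we have $\sigma+|x_i'-\mu|\ge2|x_i-x_i'|$ for large $\omega$, so (7) gives $p_i\le Cp_i'$ there. Hence (5) holds with $x_i'$ in place of $x_i$ for $i\le k$. The rest of the proof is unchanged, and it also shows that $m_n<\infty$ for large $\omega$.

## 5. The sharp form of the theorem

Return to distinct observations. Let $K$ be the largest number of outliers sharing one slope, so that $K\le\max(l,r)$.

**Theorem 4.** *Take the model and data of Section 1 with $q\ge1$, without assuming* (LRV). *Then* (a)–(e) *hold for every prior with $\sigma\pi$ bounded if and only if $k>K$ and*
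$$g(2z)/g(z)\to1\quad(z\to\infty).\tag{SV}$$

For example, two non-outliers suffice to reject any number of outliers with pairwise different slopes. Condition (SV) admits the tails $z^{-1}\exp(-\delta(\log z)^\gamma)$ with $\delta>0$ and $0<\gamma<1$, an extension proposed in [1, §6]. That tails close to $1/|z|$ are needed is noted informally in [3, Remark 2.3] and [4, §2].

*Proof of sufficiency.* Lemma 2 does not use (LRV), and the count after (5) uses only $k>K$. It remains to replace Lemma 3.

By (SV) and monotonicity, $g(tz)/g(z)\to1$ uniformly for $t$ in compact subsets of $(0,\infty)$. With (3), this gives Lemma 3(i).

Given $\varepsilon>0$, choose $A\ge M$ with $g(2y)\ge2^{-\varepsilon}g(y)$ for $y\ge A$. Iteration and monotonicity give the familiar Potter bound
$$g(y)\le(2z/y)^\varepsilon g(z)\qquad(A\le y\le z).\tag{8}$$
Taking $y=A$ gives Lemma 3(iii).

On $D_\omega$, take $z=|x_i|$ and $y=z/(2+2\sigma)$. Then $A\le y\le|x_i-\mu|/\sigma$, so (3) and (8) give
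$$p_i/f(x_i)\le2g(y)/g(z)\le C(1+\sigma)^\varepsilon .$$
With $\varepsilon=1/(2q)$, the first integrand in (4) is therefore dominated by $C(1+\sigma)^{1/2}\pi L_k$. This function is integrable over $\sigma\le1$ because $m_k<\infty$. It is integrable over $\sigma\ge1$ because $\int\pi L_k\,d\mu\le B^{k-1}\sigma^{-k}$ and $k\ge2$. The proof in Section 3 now applies.

*Proof of necessity.* Take $\pi=1/\sigma$. Comparing (b) at $(\mu,\sigma)=(0,2)$ and at $(0,1)$ gives
$$\prod_{i>k}\frac{g(x_i/2)}{g(x_i)}\to1 .$$
Each factor is eventually at least $1$, so each tends to $1$. This is (SV). Consequently $f(t\omega)/f(\omega)\to1/t$ uniformly for $t$ in compact subsets of $(0,\infty)$.

Suppose that $K\ge k$ outliers share a slope $b$, and let $E_\omega=\{|\mu-b\omega|\le1,\ 1\le\sigma\le2\}$. On $E_\omega$ we have $p_i\ge c$ if $b_i=b$, and $p_i\ge cf(\omega)$ otherwise. Hence
$$\int_{E_\omega}\pi L_n\ge cf(\omega)^{n-K}\ge cf(\omega)^q .$$
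On the other hand, (a) gives $m_n\le Cf(\omega)^q$. So $\int_{E_\omega}\pi_n\ge c$. But $\int_{E_\omega}\pi_k\to0$, because $E_\omega$ escapes to infinity. This contradicts (c). ∎
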